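\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\M}{\mathcal M}
\newcommand{\Sh}{\mathcal S}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\bO}{\breve O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

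\title{Occult Period Maps at the Ramified Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The occult period maps embed the moduli stacks of cubic surfaces, cubic threefolds, and general curves of genus $3$ and $4$ into unitary Shimura varieties. We extend them over the Eisenstein or Gaussian integers with no prime inverted. At the ramified prime, the fibre of the moduli space is contracted into the supersingular locus. After one explicit blow-up of the Shimura variety, the period map becomes an open immersion of coarse spaces on the locus where the defining form has nondegenerate critical points. We determine its image and the exact difference between the two orbifold structures.
\end{abstract}

\maketitle

\section{Introduction}
When a period map embeds a moduli space into a Shimura variety, both sides have models over a ring of integers. One can ask how far the embedding, which is defined by integration, respects these models. We study this question for the four occult period maps at every prime. The main case is the prime dividing the degree of the cyclic cover from which the periods are taken.

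\subsection{Occult Period Maps}
Let $Y$ be a smooth projective variety of dimension $r$ with an ample line bundle $L$. A section $F$ of $L^d$ with smooth zero locus defines a cyclic cover $X_F\colon w^d=F$ of $Y$. In the following cases, a faithful character of $\mu_d$ has an eigenspace in $H^r(X_F)$ of some dimension $n$ and of signature $(n-1,1)$. Its Hodge structure is a point of an arithmetic quotient of the $(n-1)$-ball.

\textbf{(Cubic surface)} $Y=\PP^3$, $L=\mathcal O(1)$, $d=3$, $n=5$; see \cite{ACT02}.

\textbf{(Cubic threefold)} $Y=\PP^4$, $L=\mathcal O(1)$, $d=3$, $n=11$; see \cite{ACT11,LS}.

\textbf{(Genus $3$ curve)} $Y=\PP^2$, $L=\mathcal O(1)$, $d=4$, $n=7$; see \cite{Kon00}.

\textbf{(Genus $4$ curve)} $Y=\PP^1\times\PP^1$, $L=\mathcal O(1,1)$, $d=3$, $n=10$; see \cite{Kon02}.

Let $\zeta$ be a primitive $d$-th root of unity and $p$ the prime dividing $d$. Put
\[
k=\QQ(\zeta),\quad O=\ZZ[\zeta],\quad \mu=O^\times,\quad \pi=1-\zeta,\quad \pp=(\pi),\quad \delta=\zeta-\bar\zeta .
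\]
The different $(\delta)$ is $\pp$ for $p=3$, and $\pp^2=(2)$ for $p=2$.

Kudla and Rapoport \cite{KR} read the period point as an abelian variety $A$ of dimension $n$, with an $O$-action of signature $(n-1,1)$ and a compatible polarization $\lambda$ whose kernel lies in $A[\pi]$. The degree of $\lambda$ is $p^{2m}$, where $m=0,5,3,4$ in the four cases. Let $\M$ be the moduli stack over $O$ of the smooth hypersurfaces, and $\Sh$ that of the abelian varieties, with the scalar automorphisms $\mu$ removed. The occult period map $\varphi$ is defined over $k$ by \cite{KR}, and Zheng \cite{Zhe} proved that it respects automorphism groups. Hence $\varphi\colon\M_k\to\Sh_k$ is an open immersion of stacks. (In genus $4$ the quadric has to be smooth for this; see Remark \ref{rmk:cone}.) The complement $\mathcal H$ of its image is a union of special divisors.

Kudla and Rapoport conjectured that $\varphi$ extends over $O[1/p]$. Achter constructed extensions over $O[1/2p]$ in \cite{Ach20}, and for cubic surfaces he obtained an open immersion over $O[1/6]$ in \cite{Ach14}. Ciurca \cite{Ciu} has constructed the intermediate Jacobians of smooth cubic threefolds over $\ZZ$. None of these results applies at $\pp$, where $X_F$ is inseparable over $Y$ and always singular.

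We need one definition on each side. In characteristic $p$ the bundle $L^d$ has a canonical connection, so $dF$ is a section of $\Omega^1_Y\otimes L^d$. Its zero scheme has length $n$. We call $F$ \emph{Morse} if this scheme is reduced, which holds for general $F$. Let $\M^\circ\subset\M$ be the complement of the non-Morse points of the fibre over $\pp$.

Let $E$ be the elliptic curve with complex multiplication by $O$. A \emph{frame} on $A$ is an $O$-linear isogeny $A\to E^n$, defined modulo $\delta$, which pulls the product polarization back to $\lambda$. It is taken up to polarized automorphisms of $E^n$. Framed abelian schemes form a stack $\tS$, which is a normalized affine blow-up of $\Sh$ along a special cycle in characteristic $p$. Its fibre over $\pp$ has a distinguished \emph{main component}. Section \ref{sec:frames} defines both without reference to $\M$.

\begin{thm}[Main Theorem]\label{thm:main}
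In each of the four cases, let $\tM\subset\tS$ be obtained by removing the closure of $\mathcal H$ and all components of the fibre over $\pp$ other than the main one. Then $\tM$ is smooth over $O$, and $\varphi^{-1}$ extends to a morphism $\tM\to\M^\circ$ with the following properties.
\begin{enumerate}[(i)]
\item It is an isomorphism of stacks over $O[1/p]$, and it induces an isomorphism of coarse moduli spaces over all of $O$.
\item Along the fibre over $\pp$ it is, \'etale locally on $\M^\circ$, the $d$-th power map
\[
[\mathbb G_m^{n-1}/(\ZZ/d)^{n-1}]\longrightarrow\mathbb G_m^{n-1}.
\]
In particular, if a geometric point $y$ of characteristic $p$ corresponds to the hypersurface $X$, there is an exact sequence
\[
1\longrightarrow(\ZZ/d)^{n-1}\longrightarrow\Aut(y)\longrightarrow\Aut(X)\longrightarrow1 .
\]
\item The fibre of $\tM$ over $\pp$ maps into the supersingular locus of $\Sh$. Its image has dimension $0,5,0,5$ in the four cases.
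\end{enumerate}
\end{thm}

The generic fibre of Theorem \ref{thm:main} is Zheng's theorem. The fibres of $\M$ have dimension $4,10,6,9$, so (iii) shows that a blow-up is necessary. The theorem also shows that $\M^\circ$ is exactly the part of $\M$ seen by this blow-up. One might hope that some other modification of $\Sh$ receives all of $\M$, but in general none does.

\begin{prop}\label{prop:sharp}
For cubic surfaces, cubic threefolds and curves of genus $3$, the map $\varphi$ does not extend to a morphism of coarse spaces $|\M|\to|\Sh|$ over $O$.
\end{prop}

We do not decide the analogue of Proposition \ref{prop:sharp} in genus $4$.

\subsection{Structure of the Proof}
In characteristic $p$, the cover $X_F$ has one singular point above each of the $n$ critical points of a Morse form. In Section \ref{sec:level} we show that their vanishing cycles account for the whole $n$-dimensional eigenspace. This determines the ramification of the level covers of $\M$. In Section \ref{sec:frames} we construct $\tS$ and a crystalline period map from it to $\PP^{n-1}$. Section \ref{sec:unram} treats the primes different from $\pp$. In Section \ref{sec:ram} the inertia group at $\pp$ produces the frame and forces the crystalline period map to be \'etale. The image is found in Section \ref{sec:image}, where both results above are proved.

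Several of the ideas have precedents. Critical points of inseparable covers are used as in Koll\'ar \cite{Kol}. The crystalline period map is an integral form of that of Rapoport and Zink \cite{RZ}. For principal polarizations, the points $E^n$ were blown up by Kr\"amer \cite{Kra}. Deligne--Lusztig varieties appear in ramified supersingular loci in \cite{RTW}. The argument with derivatives in Lemma \ref{lem:two-ext} is a version of Dwork's transfer principle.

We use two purity theorems.

\begin{thm}[{Vasiu--Zink \cite[Corollary 5]{VZ}}]\label{thm:VZ}
Let $T$ be smooth over a discrete valuation ring of mixed characteristic $(0,q)$ and ramification index at most $q-1$. An abelian scheme over an open subset of $T$ that contains the generic fibre and the generic points of the special fibre extends uniquely to $T$.
\end{thm}

This fails in general over $\ZZ_2[\sqrt{-1}]$, so genus $3$ needs a separate argument.

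\begin{thm}[{\cite[Tag 0EA4]{Sta}}]\label{thm:purity}
A dominant morphism of finite type from a normal integral noetherian scheme to a regular one is \'etale if it is \'etale at all points of codimension at most one.
\end{thm}

\section{Moduli of Hypersurfaces with Level Structure}\label{sec:level}
The stack $\M$ is the quotient by $\Aut(Y)$ of the scheme of smooth members of $|L^d|$. It is a smooth separated Deligne--Mumford stack over $O$, with geometrically irreducible fibres of dimension $n-1$. For cubics see \cite{Ben}; for curves it is open in $\M_3$ or $\M_4$. Its coarse space is affine, being the quotient of an affine scheme by a reductive group \cite{Ses}. Diagonalizing an automorphism and counting parameters gives the classical fact
\begin{equation}\label{eq:codim}
\text{the points of $\M_\CC$ with an automorphism of order $p$ have codimension $\ge2$.}
\end{equation}

Our signature convention is that $a\in O$ has eigenvalues $a,\dots,a,\bar a$ on $\Lie A$. For $N\ge3$, the abelian schemes of the introduction with an $O$-linear level $N$ structure have a quasi-projective moduli scheme over $O[1/N]$, smooth away from $\pp$. It carries an action of $G_N=\mathrm{GL}_n(O/N)/\mu$, and the quotient stacks glue to a stack over $O$. We define $\Sh$ as the closure in this stack of the component of the generic fibre that receives $\varphi$. We write $\Sh_N\to\Sh[1/N]$ for the resulting $G_N$-torsor.

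\begin{thm}[\cite{ACT02,ACT11,LS,Kon00,Kon02,KR,Zhe}]\label{thm:zero}
The occult period map is an open immersion $\varphi\colon\M_k\to\Sh_k$.
\end{thm}

\begin{rmk}\label{rmk:cone}
The statement in \cite{Zhe} also includes curves of genus $4$ on a quadric cone, but these have to be left out. For such a curve the associated $K3$ surface has three disjoint $(-2)$-curves above the vertex, permuted by $\mu_3$. The product of the reflections in them is a Hodge isometry commuting with $\mu_3$. It acts on the ball as a reflection of order $2$, whereas a general curve on a cone has no nontrivial automorphism. Compare \cite[Section 5]{CJL}. On a smooth quadric the polarization of the $K3$ surface is ample and this does not occur.
\end{rmk}

Fix a prime $\ell$ different from the residue characteristic under discussion, and an embedding $k\subset\overline\QQ_\ell$. Let $\VV(A)$ be the corresponding $n$-dimensional eigenspace of the Tate module of $A$. An $O$-linear endomorphism of $A$ has a characteristic polynomial on $\VV(A)$ with coefficients in $k$. The projectivization of $\VV(A)$ is a local system on $\Sh[1/\ell]$.

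\begin{lem}\label{lem:compare}
Over the $k$-scheme of smooth forms $F$, the projectivizations of $\VV(A)$ and of a faithful eigenspace $H^r(X_F,\overline\QQ_\ell)_\chi$ are isomorphic.
\end{lem}

\begin{proof}
By the construction of $A$, the two homomorphisms from the fundamental group to $\mathrm{PGL}_n$ agree on the geometric fundamental group, which is a normal subgroup. Its image is arithmetic, hence Zariski dense, and so has trivial centralizer. Therefore the homomorphisms agree everywhere.
\end{proof}

\begin{lem}\label{lem:NOS}
Let $K$ be the fraction field of a strictly henselian discrete valuation ring in which $N\ell$ is invertible. Take a point of $\Sh_k(K)$ whose projective Galois representation $\rho$ has finite image, and let $K_N$ be the splitting field of its $G_N$-torsor. Then $A$ has good reduction $A_0$ over $K_N$, and $\rho$ factors through injections
\[
\Gal(K_N/K)\hookrightarrow\Aut(A_0)/\mu\hookrightarrow\mathrm{PGL}(\VV(A_0)).
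\]
\end{lem}

Here and below, automorphisms preserve the $O$-action and the polarization.

\begin{proof}
Over $K_N$ the abelian variety $A$ is defined and has a level $N$ structure, so inertia acts unipotently. Since $\rho$ has finite image, inertia acts trivially on $\VV(A)$, and by duality on the conjugate eigenspace. Thus $A$ has good reduction. The group $\Gal(K_N/K)$ acts trivially on the residue field, so it acts on $A_0$ up to $\mu$. The action is faithful because it is faithful on level structures. Finally, an automorphism that is scalar on $\VV(A_0)$ has its eigenvalue in $k$, hence lies in $\mu$.
\end{proof}

Let $\bO$ be the completed strict henselization of $O$ at $\pp$. Suppose that $F$ is a family of forms with Morse reduction. Near a critical point of the reduction, trivialize $L$, so that $F$ becomes a function. \'Etale locally on the base the critical point lifts, and we obtain critical values $t_1,\dots,t_n$. They are units, because $F=0$ is smooth. We scale $F$ so that $t_n=1$.

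\begin{lem}\label{lem:morse}
The zero schemes of $dF$ form a finite cover of degree $n$ of the fibre $\M_\pp$, with smooth and geometrically irreducible total space. It is \'etale over a dense open substack, namely $\M^\circ_\pp$. Near this substack, $t_1,\dots,t_{n-1}$ are \'etale coordinates on $\M$.
\end{lem}

\begin{proof}
The zero scheme of $dF$ misses the ample divisor $F=0$, so it is finite. Its length is $c_r(\Omega^1_Y\otimes L^d)$, which is $5,11,7,10$. Since $L^d$ is very ample, the pairs $(F,y)$ with $dF(y)=0$ form a vector bundle over $Y$. This gives smoothness and irreducibility. The cover is generically \'etale because some form has a nondegenerate critical point: in affine coordinates take $1+Q$, with $Q$ a nondegenerate quadratic form.

The derivative of $\log t_i$ in the direction of a form $G$ is the value of $G/F$ at the $i$-th critical point. As $\dim\M_\pp=n-1$, it suffices to show that these $n$ values can be prescribed arbitrarily. By the Koszul complex of $dF$, this follows from
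\[
H^j\big(Y,\textstyle\bigwedge^jT_Y\otimes L^{(1-j)d}\big)=0\qquad(1\le j\le r).
\]
On $\PP^r$ the sheaf is $\Omega^{r-j}(a_j)$, where $(a_j)$ is $(4,1,-2)$, $(5,2,-1,-4)$ or $(3,-1)$, and Bott's formula gives the vanishing. On $\PP^1\times\PP^1$ the groups are $H^1(T_Y)$ and $H^2(\mathcal O(-1,-1))$, which vanish.
\end{proof}

By a \emph{chart} we mean an affine scheme $T$, \'etale over $\M^\circ_{\bO}$ and with irreducible special fibre, on which $F$ and the coordinates $t_i$ are defined. We freely replace it by smaller \'etale neighbourhoods. Put
\[
T'=\Spec\mathcal O_T[u_1,\dots,u_{n-1}]/(u_i^d-t_i),\qquad R=\mu_d(O)^n/\mu_d(O)\cong(\ZZ/d)^{n-1}.
\]
Then $T'$ is smooth over $\bO$, with \'etale coordinates $u_i$. The element $(a_1,\dots,a_n)$ of $R$ multiplies $u_i$ by $a_i/a_n$. The group $R$ acts trivially on the special fibre, and $T'/R=T$. Let $r_i\in R$ have $\zeta$ in position $i$ and $1$ elsewhere.

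Let $\M_N$ be the normalization of $\M^\circ[1/N]$ in $\M_k\times_\Sh\Sh_N$.

\begin{prop}\label{prop:level}
\begin{enumerate}[(i)]
\item The map $\M_N\to\M^\circ$ is \'etale away from $\pp$.
\item Let $p\nmid N$. Over a small chart $T$, the stack $\M_N$ is a disjoint union of copies of $T'$, and the stabilizer of a copy in $G_N$ is $R$.
\item The abelian scheme $A$ has good reduction $A_0$ at each generic point of a closed fibre of $\M_N$. Over $\pp$, the element $r_i$ acts on $\VV(A_0)$ by the class of
\[
D_i=\mathrm{diag}(1,\dots,\zeta^{\epsilon},\dots,1),
\]
with $\zeta^\epsilon$ in position $i$, for a fixed basis and a fixed sign $\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Away from $\pp$ the family $X_F$ is smooth and proper. Lemmas \ref{lem:compare} and \ref{lem:NOS} then give good reduction and show that $\M_N$ is \'etale over $\M$ in codimension one. Purity gives (i).

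Now consider $X_F$ over the strict henselization of $T$ at the generic point of its special fibre. The group $\mu_d(O)$ acts trivially on the special fibre of $X_F$, so the cohomology of this fibre has no $\chi$-part. Hence $H^r(X_F)_\chi$ is the sum of the $\chi$-parts of the vanishing cycles at the $n$ singular points. By the Morse lemma \cite[XV, 1.3.2]{SGA7}, the $i$-th singularity is \'etale locally
\[
w^d=t_i\,(1+Q(y)),
\]
with one split quadratic form $Q$ for all $i$. This is the twist of $w^d=1+Q(y)$ by the Kummer character $\kappa_i$ of $t_i^{1/d}$. So there is a Galois module $\Phi$ with
\[
H^r(X_F)_\chi\cong\Phi\otimes\bigoplus_{i=1}^n(\chi\circ\kappa_i)^{\pm1}.
\]
The left side has dimension $n$, so $\Phi$ is a character. The projective representation therefore cuts out the extension generated by the $u_i$, and has the shape stated in (iii). Lemma \ref{lem:NOS} gives (iii), and also (ii) at the generic point. By purity the $G_N$-torsor extends to an \'etale torsor over $T'$, which is trivial if $T$ is small. It is thus induced from a homomorphism $R\to G_N$, which we have just seen to be injective. This proves (ii).
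\end{proof}

Let $\M'$ be the stack obtained by gluing $\M[1/p]$ to $[\M_5/G_5]$. It is smooth over $O$, and over a chart $T$ it is $[T'/R]$. Thus $\M'\to\M^\circ$ has properties (i) and (ii) of Theorem \ref{thm:main}, and our task is to identify $\M'$ with $\tM$. We will use the following criterion.

\begin{lem}\label{lem:ZMT}
Let $f$ be a morphism from an open substack of $\M_N$ to a normal algebraic space, flat and of finite type over $O$. If $f$ is an open immersion over $k$ and is unramified on an \'etale atlas, then it is an open immersion.
\end{lem}

\begin{proof}
The maps on completed strict local rings are surjective, so the stabilizer of a point acts trivially on its local ring. Since the generic stabilizers of $\M_N$ are trivial, all stabilizers are trivial. Now $f$ is separated, quasi-finite and birational onto a union of components, and Zariski's main theorem applies.
\end{proof}

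\section{Moduli of Framed Abelian Schemes}\label{sec:frames}
\'Etale locally on $\Spec O$ there is an elliptic curve $E$ on whose Lie algebra $O$ acts by the structure map, and it is unique up to isomorphism. Identify $E^n$ with its dual. For $x\colon A\to E^n$, write $x^\dagger\colon E^n\to A^\vee$ for the dual map.

For $A$ over a base $T$, a frame is a section over $T/\delta$ of the \'etale sheaf
\[
\{x\in\Hom_O(A,E^n)\mid x^\dagger x=\lambda\}/(\mu^n\rtimes\mathfrak S_n).
\]
There is a homomorphism $\nu\colon A^\vee\to A$ with $\nu\lambda=\pi$. Thus a frame also gives
\begin{equation}\label{eq:ex}
e=\nu x^\dagger\colon E^n\to A,\qquad ex=\pi,\qquad xe=\pi .
\end{equation}

Homomorphisms of abelian schemes are rigid and extend over discrete valuation rings, and here their degree is fixed. So frames are represented by a finite unramified morphism $\mathcal Z\to\Sh/\delta$. \'Etale locally on $\Sh$, the stack $\mathcal Z$ is a disjoint union of closed subschemes, with ideals $I_a\ni\delta$. Glue $\Sh[1/p]$ and the affine blow-ups $\Spec\mathcal O_\Sh[I_a/\delta]$ along $\Sh[1/p]$. The result represents framed objects on flat $O$-schemes, so the local constructions descend. We let $\tS$ be the normalization of this stack, and put $\tS_N=\tS\times_\Sh\Sh_N$.

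A framed object of $\Sh$ over a normal flat $O$-scheme defines a morphism to $\tS$. The stack $\tS$ need not be separated. Its fibres over $O$ are separated, because the one over $\pp$ is affine over $\mathcal Z$.

\subsection{Crystalline Periods}
Let $P$ be a flat $p$-adically complete $\bO$-algebra, and let $(A,x)$ be framed over $P$. Write $H(A)$ for de Rham homology, so that $H(A)/\Fil(A)=\Lie A$. The ideal $\delta P$ has divided powers. Hence $x$ and $e$ induce horizontal maps between $H(A)$ and $H(E^n)$, and these respect the filtrations modulo $\delta$.

After inverting $p$ we have $H=H_+\oplus H_-$, where $O$ acts on $H_+$ by the structure map. Here $\Fil(A)_+$ is a line and $\Fil(E)=H(E)_-$. We obtain a line
\[
z=x(\Fil(A)_+)\subset H(E^n)_+=P[1/p]^n .
\]
Since $x$ respects polarizations, $x(\Fil(A)_-)=z^\perp$ for the form $\langle v,w\rangle=\sum v_iw_i$.

\begin{prop}\label{prop:z}
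The line $z$ comes from a point of $\PP^{n-1}(P)$.
\end{prop}

\begin{proof}
Let $\xi\colon\Fil(A)\to\Lie E^n=P^n$ and $\eta\colon\Fil(E^n)\to\Lie A$ be induced by $x$ and $e$. Both are divisible by $\delta$. The image of $\xi$ lies in $z$. The map $\eta$ kills $z^\perp$, so the image of its transpose also lies in $z$. It is therefore enough to show that the entries of $\xi/\delta$ and $\eta/\delta$ generate the unit ideal.

Split the two Hodge filtrations and write
\[
x=\begin{pmatrix}x_{11}&x_{12}\\ \xi&x_{22}\end{pmatrix},\qquad
e=\begin{pmatrix}e_{11}&e_{12}\\ \eta&e_{22}\end{pmatrix}.
\]
By \eqref{eq:ex}, $\pi$ acts on $\Lie A$ as $\eta x_{12}+e_{22}x_{22}$ and on $\Lie E^n$ as $\xi e_{12}+x_{22}e_{22}$. The traces are $(n-1)\pi+\bar\pi$ and $n\pi$. Subtracting them gives
\[
\mathrm{tr}(\eta x_{12})-\mathrm{tr}(\xi e_{12})=\bar\pi-\pi=\delta.\qedhere
\]
\end{proof}

Thus $z$ is a morphism from the $p$-adic completion of $\tS$ to $\PP^{n-1}$, defined \'etale locally and unique up to $\mu^n\rtimes\mathfrak S_n$.

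\subsection{The Main Component}
For formal $p$-divisible groups, the Grothendieck--Messing theorem does not need nilpotent divided powers \cite{Zin,Lau}. That is, lifts from $P/\delta$ to $P$ correspond to lifts of the Hodge filtration, and a homomorphism lifts exactly when it respects the lifted filtrations.

Let $z\in P^n$ with $\langle z,z\rangle$ a unit. The two saturated eigenlines $\ell_\pm\subset H(E)$ are congruent modulo $\delta$. So $(\ell_+\otimes z)\oplus(\ell_-\otimes z^\perp)$ lifts the Hodge filtration of $E^n$ modulo $\delta$. It defines a formal $p$-divisible group $B_z$ over $P$, with an $O$-action and a principal polarization. If $z$ is the period of a framed $A$, then $x$, $x^\dagger$ and $e$ lift to homomorphisms to and from $B_z$.

By Lubin--Tate theory, the formal group of $E$ has a coordinate with $[\pi](X)=\pi X+X^p$. Lift the resulting coordinates of $E^n$ from $P/\delta$ to $B_z$. Then
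\begin{equation}\label{eq:pi}
[\pi](X)=\pi sX+X^{(p)}+\delta G(X),
\end{equation}
where $X^{(p)}=(X_i^p)_i$ and $G$ has order at least $2$. As $\bar\pi/\pi\equiv-1$, the matrix $s$ is congruent modulo $\pi$ to
\[
s_z(v)=v-2\frac{\langle v,z\rangle}{\langle z,z\rangle}z .
\]
For $p=2$ this is the identity modulo $\pi$. Choose $\varpi$ with $\varpi^{p-1}=-\pi$.

\begin{lem}\label{lem:torsion}
Let $P$ be a complete noetherian local domain, flat over $\bO[\varpi]$, with separably closed residue field $\kappa$ of characteristic $p$. All points of $B_z[\pi]$ have the form $\varpi U$ with $U\in P^n$. Reduction of $U$ identifies them with the $\FF_p$-structure $\{U\mid U^{(p)}=s_zU\}$ of $\kappa^n$. Each subgroup has flat closure, whose special fibre is the subgroup of $E^n[\pi]=\alpha_p^n$ with Lie algebra its $\kappa$-span.
\end{lem}

\begin{proof}
Substitute $X=\varpi U$ in \eqref{eq:pi} and divide by $\pi\varpi$. The equation reduces to $s_zU=U^{(p)}$. This is \'etale, and by Lang's theorem its solutions form an $\FF_p$-structure. Hensel's lemma lifts all $p^n$ of them.

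A nonzero point has a coordinate equal to $\varpi$ times a unit. On the two or three multiples of the point, the other coordinates are polynomials over $P$ in this one. So the cyclic group it generates has flat closure, and the special fibre is tangent to $U$. For a general subgroup, choose a basis and map the product of these closures to $B_z$. This homomorphism is a closed immersion on the special fibre, hence a closed immersion.
\end{proof}

At a point of $\tS_\pp$ put $W=\Lie(\ker x^\dagger)\subset\kappa^n$. By \eqref{eq:ex}, $\ker x^\dagger$ is a subgroup of $E^n[\pi]=\alpha_p^n$ of order $p^m$, isotropic for the Weil pairing. So $W$ is an isotropic subspace of dimension $m$, and it determines $(A,x)$. If $\langle z,z\rangle\ne0$, we lift the point to characteristic zero and apply Lemma \ref{lem:torsion} to the kernel of $B_z\to A^\vee[p^\infty]$. This gives
\begin{equation}\label{eq:lang}
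W^{(p)}=s_zW .
\end{equation}
For $p=2$ it says that $W$ is a binary code of length $7$ and dimension $3$.

We call a component of $\tS_\pp$ \emph{main} if at its generic point $\langle z,z\rangle\neq0$ and, when $p=2$, the code $W$ is a simplex code. The latter means that its coordinates are the seven nonzero linear forms on $\FF_2^3$.

\begin{prop}\label{prop:component}
There is at most one main component. If it exists, its image in $\Sh$ has dimension $0,5,0,5$ in the four cases.
\end{prop}

\begin{proof}
We first show that an $\overline\FF_p$-point $y$ with $\langle z,z\rangle\ne0$, together with a representative $x$ of its frame, is determined by $(z,W)$. Let $P$ be the completed local ring of $\PP^{n-1}_{\bO[\varpi]}$ at $z$, and $B$ the corresponding group over $P$. Lift $y$ to a finite extension of $\bO[\varpi]$. There $A^\vee[p^\infty]$ is the quotient of a specialization of $B$ by a subgroup of its $\pi$-torsion. By Lemma \ref{lem:torsion} this subgroup comes from a flat subgroup of $B[\pi]$ that depends only on $W$. The quotient of $B$ by it gives a framed abelian scheme over $P$, by the Serre--Tate theorem. The resulting map $\Spec P\to\tS$ depends only on $(z,W)$, and our lift factors through it. So $y$ is the image of its closed point.

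All components of $\tS_\pp$ have dimension $n-1$. If $m=0$ or $p=2$, then $W$ is fixed up to permutation, and both assertions follow.

Let $p=3$ and $m>0$. The solutions $(z,W)$ of \eqref{eq:lang} form a variety of dimension at most $n-1$, since each $z$ admits finitely many $W$. Those with $W^{(3)}=W$ have $z\in W^\perp$, and so have smaller dimension. For the others, $W+W^{(3)}=W+\kappa z$ has dimension $m+1$ and is not isotropic.

The $W$ with this last property form a Deligne--Lusztig variety $\mathcal W$ for $\mathrm{SO}_n$. Such a variety is irreducible if two parabolic subgroups in the given relative position lie in no common proper parabolic subgroup \cite{BR}. That holds here, because $W+W^{(3)}$ is not isotropic. For $W\in\mathcal W$, the solutions $z$ are exactly the non-isotropic lines in $W+W^{(3)}$. So the remaining solutions form an open subset of a $\PP^m$-bundle over $\mathcal W$, which is irreducible. A main component must dominate this variety, and by injectivity it is unique. Since $\mathcal Z$ is finite over $\Sh$, its image in $\Sh$ has dimension $\dim\mathcal W=n-1-m=5$.
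\end{proof}

\section{Occult Period Map: Unramified Primes}\label{sec:unram}

\begin{prop}\label{prop:unram}
The map $\varphi$ extends to an open immersion $\M[1/p]\to\Sh[1/p]$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:level} and Theorem \ref{thm:VZ}, $A$ extends over $\M_N[1/p]$. Its additional structures extend because the base is normal. So $\varphi$ extends. It is a morphism between smooth stacks and is \'etale over $k$, so its ramification divisor is a union of closed fibres of $\M$. By Lemma \ref{lem:ZMT} it suffices to find, for each prime $\qq\ne\pp$, one point of $\M_\qq$ where the differential is surjective. We work over the completed strict henselization of $O$ at $\qq$, with residue characteristic $q$.

\emph{A point with $n-1$ nodes.} In the last three cases let $\mathcal P=|L^d|$, and let $\Delta$ be the discriminant. Let $o\in\mathcal P$ be, respectively, the Segre cubic
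\[
x_1x_2x_3=x_4x_5x_6,\qquad x_1+x_2+x_3=x_4+x_5+x_6,
\]
the four lines $x_0x_1x_2(x_0+x_1+x_2)=0$, or the union of the fibres of both rulings over $0,1,\infty$. In every characteristic other than $p$ it has exactly $n-1$ singular points. They are nondegenerate and impose independent conditions on $|L^d|$. For cubic surfaces let $\mathcal P=(\PP^2)^6$, let $\Delta$ be the locus where the six points are not in general position, and let $o$ consist of the vertices of the four lines above. The four collinearity conditions at $o$ are transverse.

In all cases $\mathcal P\setminus\Delta$ dominates $\M$, and \'etale locally at $o$ we have $\Delta=\{v_1\cdots v_{n-1}=0\}$, where the $v_i$ are part of a coordinate system. The special fibre of $\Delta$ is reduced. Indeed, in the last three cases it is irreducible and reduced at $o$, and in the first it is defined by distinct irreducible determinants.

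\emph{Monodromy in characteristic $q$.} A general complete intersection curve in $\mathcal P$ meets $\Delta$ in a finite \'etale divisor. By the Lefschetz theorem its geometric generic fibre carries the full monodromy of $\mathcal P\setminus\Delta$. By Abhyankar's lemma and tame specialization \cite[XIII]{SGA1}, its special fibre has the same monodromy. So the monodromy on $(\mathcal P\setminus\Delta)_\qq$ is Zariski dense in $\mathrm{PGL}_n$. In particular, at the geometric generic point of this fibre, $A$ has no automorphisms outside $\mu$.

\emph{The local computation.} Let $U$ be obtained from a small \'etale neighbourhood of the reduction of $o$ by adjoining $w_i=v_i^{1/d}$. In characteristic zero we use the local description of the period maps at nodes \cite{ACT02,ACT11,Kon00,Kon02}. The monodromies around the branches $v_i=0$ are complex reflections of order $d$ in mutually orthogonal vanishing cycles. The period map extends over the generic fibre of $U$, and the period of the $i$-th vanishing cycle is $w_i$ times a unit. (A node with critical value $t$ has period $t^{1/6}$, $t^{1/3}$, $t^{1/4}$ or $t^{1/3}$ times a unit. For cubic surfaces $t$ is $v_i^2$ times a unit.)

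By purity and Theorem \ref{thm:VZ} we get a morphism $U\to\Sh_N$, equivariant for the covering group of $U$. The $i$-th generator of this group has order prime to $q$, so its fixed locus in $\Sh_N$ is smooth over the base. Near the image of $o$ it is therefore a divisor $f_i=0$. By \eqref{eq:codim} and Theorem \ref{thm:zero}, this divisor misses the image of $\M_k$. So the pullback of $f_i$ vanishes only along $qw_1\cdots w_{n-1}=0$, and the description in characteristic zero shows that it equals $q^{a_i}w_i$ times a unit.

If $a_i>0$, then $A$ has an automorphism outside $\mu$ at the generic point of $U_\qq$, which we have excluded. Hence all $a_i$ vanish, and $U\to\Sh_N$ has surjective differential near $o$. Away from $\Delta$, the map to $\Sh$ factors through $\M$. This gives the required point.
\end{proof}

\section{Occult Period Map: the Ramified Prime}\label{sec:ram}
Fix $N=5$ and a chart $T$, and regard $T'$ as \'etale over $\M_N$. Let $V$ be the completed strict henselization of $T'$ at the generic point of its special fibre. It is a discrete valuation ring with uniformizer $\pi$, and $R$ acts trivially on its residue field $\kappa$. By Proposition \ref{prop:level}, $A$ is an abelian scheme over $V$, with special fibre $A_0$.

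\subsection{The Frame at the Generic Point}
In any lift of $r_i$ to $\Aut(A_0)$, the eigenvalue of multiplicity $n-1$ lies in $k$, hence in $\mu$. So $r_i$ has a unique lift acting on $\VV(A_0)$ by $D_i$. We denote it again by $r_i$.

\begin{lem}\label{lem:frame}
There is an $O$-linear isogeny $x\colon A_0\to E^n$, unique up to $\mu^n$, with $x^\dagger x=\lambda$ and $xr_i=D_ix$ for all $i$.
\end{lem}

\begin{proof}
Let $x_i$ be the quotient map of $A_0$ by the abelian subvariety $\sum_{j\ne i}(1-r_j)A_0$. The quotient is an elliptic curve with $O$-action, so we identify it with $E$. The idempotents $(1-r_i)/(1-\zeta^\epsilon)$ are orthogonal and fixed by the Rosati involution. Hence $\lambda=\sum c_ix_i^\dagger x_i$ with $c_i\in\QQ_{>0}$. Away from $p$ the idempotents are integral and $\lambda$ is invertible, so $c_i=p^{a_i}$ with $a_i\in\ZZ$.

The endomorphism $1-r_i$ kills $\ker x_i$, so $1-r_i=e_ix_i$ for some $e_i\colon E\to A_0$. We have $x_ie_i=1-\zeta^\epsilon$ and $x_je_i=0$ for $j\neq i$, whence $\lambda e_i=c_ix_i^\dagger(1-\zeta^\epsilon)$. Since $x_i^\dagger$ is a closed immersion, $c_i\pi\in O$. Thus $a_i\ge0$, and $x=(\pi^{a_i}x_i)_i$ has the required properties. Any other solution has components $b_ix_i$ with $b_i\in O$ of norm $c_i$, which gives uniqueness.
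\end{proof}

For $p=3$ this is a frame over $V$. For $p=2$ we know so far only that $2x$ lifts to $V/\delta$. This is enough to define the line $z\in\PP^{n-1}(V[1/p])=\PP^{n-1}(V)$.

\begin{lem}\label{lem:generic}
All ratios $z_i/z_j$ are units of $V$, and
\[
d\log(z_i/z_n)\equiv\pm\, d\log u_i\pmod\pi\qquad(1\le i<n).
\]
In particular $\langle z,z\rangle$ is a unit when $z_n=1$.
\end{lem}

\begin{proof}
The characters $\kappa_i$ match the critical points with the factors of $x$, hence with the coordinates $z_i$. The $z_i$ are canonical up to $\mu^n$ and a common scalar. So the set of critical points for which $|z_i|$ is maximal is stable under the Galois group of the generic point of $\M_{\overline\FF_p}$. This group is transitive on the critical points by Lemma \ref{lem:morse}. Therefore all $|z_i|$ are equal.

The isomorphism $r_i^*A\cong A$ that reduces to $r_i$ respects Hodge filtrations, so $r_i(z)=D_i^{\pm1}z$. Hence $z_i/z_n=u_i^{\pm1}v_i$ with $v_i$ a unit of $V^R$. Since $dt_j\equiv0\pmod\pi$ on $T'$, we have $dv_i\equiv0$. This proves the congruence. It implies that the $z_i/z_n$ are algebraically independent modulo $\pi$, which gives the last assertion.
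\end{proof}

\subsection{Case of Curves of Genus $3$}
In this subsection $p=2$. We must lift $x$ modulo $2$, and we must extend $A$ without Theorem \ref{thm:VZ}. Put $B=B_z$ over $V$.

\begin{lem}\label{lem:two-frame}
The isogeny $x$ lifts to a frame over $V$.
\end{lem}

\begin{proof}
By the definition of $B$, the map $2x$ lifts to $A[2^\infty]\to B$. Through $x$ we regard the Tate modules $\Lambda_A$ and $\Lambda_B$ as lattices in one hermitian space. Its form $h$ is integral on $\Lambda_A$ and perfect on $\Lambda_B$. By the theorems of Tate and of Serre--Tate, it suffices to prove $\Lambda_A\subset\Lambda_B$.

We first describe $B[2]$. Equation \eqref{eq:pi} has the form $[\pi](X)=\pi X+X^{(2)}+2G_1(X)$ with $G_1(0)=0$. By Lemma \ref{lem:torsion}, the points of $B[\pi]$ are congruent modulo $2$ to those of $E[\pi]^n$. Let $\tau$ be the coordinate of a generator of $E[2]$. It is a uniformizer of the quadratic extension $V[\tau]$. Given $b\in B[\pi]$, choose $a\in E[2]^n$ with $[\pi]_E(a)\equiv b\pmod2$. Substitute $X=a+\pi U$ in $[\pi](X)=b$ and divide by $\pi^2$. Modulo $\tau$ the equation becomes $U+U^{(2)}=\text{constant}$, so it has $2^n$ solutions in $V[\tau]^n$. Hence all points of $B[2]$ have the form $a+\pi U$. In particular, reduction modulo $2$ embeds $B[2]$ into $E^n(V[\tau]/2)$.

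Extend $r_i$ to an algebraic closure of $V[1/2]$, fixing $\tau$. Together with the isomorphism $r_i^*A\cong A$, it defines a similitude $\gamma_i$ of $\Lambda_A$. The matrix $D_i$ lifts to a compatible isomorphism $r_i^*B\cong B$, so $\gamma_i$ preserves $\Lambda_B$ as well. Since $r_i$ is the identity modulo $\pi$, it fixes the coordinates $a+\pi U$ modulo $2$. Thus $\gamma_i$ acts on $B[2]\subset E^n(V[\tau]/2)$ as $D_i$. This means that
\[
\gamma_i=1-\pi\Pi_i,
\]
where $\Pi_i$ is an endomorphism of $\Lambda_B$ which reduces to the $i$-th coordinate projection of $\Lambda_B/\pi=B[\pi]=\FF_2^n$. The multiplier of $\gamma_i$ is $1$ modulo $2$, so $\Pi_i$ is self-adjoint modulo $\pi$. The coordinate lines of $\FF_2^n$ are therefore orthogonal for the perfect form $h$ modulo $\pi$.

Suppose that $v=\pi^{-c}v_0\in\Lambda_A$, with $c\ge1$ and $v_0$ primitive in $\Lambda_B$. Choose $i$ such that the $i$-th coordinate of $v_0$ is nonzero modulo $\pi$. Then $h(\Pi_iv_0,v_0)$ is a unit, so $h(v-\gamma_iv,v)$ has valuation $1-2c<0$. This contradicts the integrality of $\Lambda_A$.
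\end{proof}

\begin{lem}\label{lem:two-ext}
The map $T'[1/2]\to\Sh_N$ extends to $T'$.
\end{lem}

\begin{proof}
The map is defined outside a subset of codimension two. The line bundle $\det\omega_A$ extends to the regular scheme $T'=\Spec P$, and we may assume that it has a generator $\sigma$.

\emph{Step 1: the reduction of $\sigma$ is the reduction of a period.} By Lemma \ref{lem:two-frame} we have an isogeny $e\colon B\to A[2^\infty]$ over $V$ with kernel in $B[\pi]$. By Lemma \ref{lem:torsion}, after a change of basis of $E^n$ in $\mathrm{GL}_n(\ZZ)$, the points of the kernel are congruent modulo $2$ to the $\pi c$ with $c\in\FF_2^j\times0$. The special fibre of the kernel is $\alpha_2^j\times0$. So $A_0$ is defined over $\overline\FF_2$, and the generic point of $T'_\pp$ maps to a closed point $s$ of $\Sh_N$.

Choose coordinates $X'$ on the formal group of $A$ such that
\[
e(X)\equiv(X_1^2,\dots,X_j^2,X_{j+1},\dots,X_n)\pmod\pi .
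\]
For $a\le j$, let $\pi\sum_bm_{ab}X_b$ be the linear part of the $a$-th component of $e$. Evaluating on the kernel gives $c_a+\sum_bm_{ab}c_b\equiv0\pmod\pi$. So $(m_{ab})_{a,b\le j}$ is the identity modulo $\pi$, and the Jacobian of $e$ at the origin is $\pi^j$ modulo $\pi^{j+1}$.

Write $\sigma=g\,dX'_1\wedge\dots\wedge dX'_n$ with $g\in V^\times$. The reduction $\bar g$ is the ratio of $\sigma$ to a basis of the fibre of $\det\omega$ at $s$, so it is a rational function on $T'_\pp$. Choose an $\bO$-linear form on $\bigwedge^nH^1_{\rm dR}(E^n)$ with value $1$ on $dX_1\wedge\dots\wedge dX_n$. Composing it with $\pi^{-j}e^*$ gives a horizontal linear form $\theta$ on $\bigwedge^nH^1_{\rm dR}(A)$ over $V[1/2]$. By the value of the Jacobian, $\theta(\sigma)\in V$ and $\theta(\sigma)\equiv g\pmod\pi$.

\emph{Step 2: $\bar g$ has no poles.} The divided derivatives $\partial^{[\alpha]}=\partial_u^\alpha/\alpha!$ preserve $P$ and $V$. Over $V[1/2]$ the Gauss--Manin connection has a horizontal basis. So the sections $\nabla^{[\alpha]}\sigma$ all lie in one $V$-lattice. They are also defined over $P[1/2]$, and $P[1/2]\cap V=P$. Hence they span a finitely generated $P$-module.

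Apply $\theta$ and reduce modulo $\pi$. It follows that the $\partial^{[\alpha]}\bar g$ span a fractional ideal on $T'_\pp$, stable under all differential operators. Such an ideal has order zero along each divisor $t=0$. Indeed, if the order were $a\ne0$, and $b$ the largest power of $2$ dividing $a$, then $\partial_t^{[b]}$ would lower it, because $\binom ab$ is odd. Thus $\bar g$ is regular.

\emph{Step 3: conclusion.} The bundle $\det\omega$ is ample on $\Sh_N$ \cite{MB}. Choose a section $f$ of $(\det\omega)^c$, with $c>0$, whose nonvanishing locus is affine and contains $s$. Its pullback is $f_1\sigma^c$ with $f_1\in P$, and $\bar f_1\bar g^c$ is a nonzero constant. By Step 2, $f_1$ has no zero on $T'_\pp$. So near $T'_\pp$ our map takes values in an affine scheme, and it extends by normality.
\end{proof}

\subsection{The Open Immersion}
We return to all four cases.

\begin{prop}\label{prop:open}
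The map $\varphi$ extends to an open immersion $\M'\to\tS$, and the fibre $\M'_\pp$ is dense in a main component.
\end{prop}

\begin{proof}
The map extends to $T'\to\Sh_N$, by Theorem \ref{thm:VZ} for $p=3$ and by Lemma \ref{lem:two-ext} for $p=2$. Lemmas \ref{lem:frame} and \ref{lem:two-frame} give a frame over $V$. It is canonical, so it descends to the generic point of $T'/\delta$.

The frame extends over the normal scheme $T'_\pp$, because $\mathcal Z$ is finite over $\Sh/\delta$. \'Etale locally, the branch of $\mathcal Z$ through this section pulls back to a closed subscheme of $T'/\delta$ which is everything at the generic point. As $T'/\delta$ has no embedded points, the frame extends over it. Being canonical, these frames glue to a $G_N$-equivariant morphism $\M_N\to\tS_N$ near $\pp$.

By Proposition \ref{prop:z}, $z$ is a morphism from the $p$-adic completion of $T'$ to $\PP^{n-1}$, and it factors locally through $\tS_N$. Since $x$ is horizontal, the differential of $z$ after inverting $p$ is the Kodaira--Spencer map of $A$. This is an isomorphism by Theorem \ref{thm:zero}. So the Jacobian of $z$ divides a power of the prime element $\pi$. It is not divisible by $\pi$, by Lemma \ref{lem:generic}. Hence it is a unit, and $z$ is \'etale. It follows that $T'\to\tS_N$ is unramified. Lemma \ref{lem:ZMT} and Proposition \ref{prop:unram} now give the open immersion.

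At the generic point of $\M'_\pp$ we have $\langle z,z\rangle\ne0$ by Lemma \ref{lem:generic}. For $p=2$, the code $W$ is stable under a transitive group of permutations, as in the proof of that lemma. Since $7$ is prime and $\dim W=3$, its seven coordinates are nonzero and pairwise distinct. So $W$ is a simplex code.
\end{proof}

\section{Image of the Occult Period Map}\label{sec:image}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:open} and \ref{prop:component}, the main component exists and $\M'$ is open in $\tM$. The curve $E$ is supersingular at $\pp$, so Proposition \ref{prop:component} gives (iii). It remains to prove $\M'=\tM$.

The fibres of $\Sh$ away from $\pp$ are smooth. They are connected, because $\Sh_N$ has a smooth compactification there \cite[Corollary 6.4.1.2]{Lan}. So $\tM\setminus\M'$ has codimension at least two. Since $\tM$ is normal and $|\M|$ is affine, the map $\M'\to|\M|$ extends to $\psi\colon\tM\to|\M|$.

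\emph{The image of $\psi$ lies in $|\M^\circ|$.} Let $y$ be a closed point of $\tS_N$ lying over $\tM_\pp$, and let $U$ be the strict henselization at $y$. For $D\in\mu_d(O)^n$, the quasi-isogeny
\[
x^{-1}Dx=1+e\,\pi^{-1}(D-1)\,x
\]
is an automorphism of $A$ along $U_\pp$. These automorphisms define a subgroup $R\subset G_N$. At the generic points of $U_\pp$ it is the group of Proposition \ref{prop:level}. So $R$ fixes these points, hence also $y$, and it acts on $U$.

At the generic points of its special fibre, $U/R$ is \'etale over $\M$, because $T'/R=T$. On the generic fibre the $p$-group $R$ acts freely in codimension one, by \eqref{eq:codim}. Thus $U/R$ has an \'etale map to $\M$ outside a subset of codimension two.

Let $T_0$ be the strict henselization of $\M$ at $\psi(y)$. It is finite over that of $|\M|$. Pull it back to $U/R$, and let $U_1$ be the normalization of a dominant component. Then $U_1$ is finite over $U/R$, and $U_1\to T_0$ is \'etale in codimension one. Theorem \ref{thm:purity}, applied to models of finite type, gives $U_1=T_0$.

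At the generic points of $U_\pp$, the critical points of $F$ are labelled by the $n$ factors of the frame. This labelling is $R$-invariant. So the cover of Lemma \ref{lem:morse} splits over the generic point of $(T_0)_\pp$. Since it is finite with smooth total space, it splits over all of $(T_0)_\pp$. Thus $\psi(y)$ is Morse.

\emph{Conclusion.} Any closed point $y$ of $\tM$ is the specialization of a trait that lies in the same fibre over $O$ and has its generic point in $\M'$. The image of this trait under $\psi$ lies in $|\M^\circ|$, and $\M'\to|\M^\circ|$ is proper. So after a finite extension, the generic point of the trait also specializes inside $\M'$. The fibres of $\tS$ are separated, hence $y\in\M'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Suppose that $\varphi$ extends. Then all of $\M_\pp$ maps into the closure of the image of $\M^\circ_\pp$. By Theorem \ref{thm:main}(iii), every hypersurface with good reduction at $\pp$ has an abelian variety with potentially good supersingular reduction. For quartics this reduction is one fixed abelian variety $A_s$.

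For $r=3,4$ consider the cubic
\[
x_0^3+x_0x_1^2+x_1x_2^2+\dots+x_{r-1}x_r^2 ,
\]
which is smooth in characteristic $3$. For a primitive $2^r$-th root of unity $\xi$, it has the automorphism $x_j\mapsto\xi^{(-2)^{r-j}}x_j$. By the residue description of the cohomology of $X_F$, this automorphism acts on the period line by its determinant, which is a primitive $2^r$-th root of unity. So $A$ has an isogeny factor $A'$ with an action of $k(\xi)$ that contains the period line. The multiplicities of the embeddings of $k(\xi)$ in $\Lie A'$ are induced from $k$, except at one conjugate pair, where they are changed by $+1$ and $-1$.

Since $-1$ is not a power of $3$ modulo $8$, the two embeddings of this pair induce different primes above $3$. Since $3$ ramifies in $k$, the induced multiplicities contribute half the height at each prime. The factor of $A'[3^\infty]$ at either of the two primes therefore has dimension different from half its height. So the reduction is not supersingular, a contradiction.

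For quartics, the homomorphisms $E\to A_s^\vee$ form the lattice $O^7+\pi^{-1}W$, where $W$ is a simplex code. A frame gives seven orthonormal vectors in this lattice. Nonzero words of $W$ have weight $4$, so vectors outside $O^7$ have norm at least $2$. Hence $A_s$ has a unique frame, and $\Aut(A_s)\subset\mu^7\rtimes\mathfrak S_7$ has no element of order $9$. But $x_0^4+x_0x_1^3+x_1x_2^3$ is smooth in characteristic $2$ and has an automorphism of order $9$. By Theorem \ref{thm:zero} this would give an element of order $9$ in $\Aut(A_s)/\mu$, a contradiction.
\end{proof}

\begin{thebibliography}{ACT02}
\bibitem[Ach14]{Ach14} J.~Achter, \emph{Arithmetic Torelli maps for cubic surfaces and threefolds}, Trans. Amer. Math. Soc. \textbf{366} (2014).
\bibitem[Ach20]{Ach20} J.~Achter, \emph{Arithmetic occult period maps}, Algebr. Geom. \textbf{7} (2020).
\bibitem[ACT02]{ACT02} D.~Allcock, J.~Carlson, D.~Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. \textbf{11} (2002).
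\bibitem[ACT11]{ACT11} D.~Allcock, J.~Carlson, D.~Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. \textbf{209} (2011).
\bibitem[Ben]{Ben} O.~Benoist, \emph{S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses}, J. Lond. Math. Soc. \textbf{87} (2013).
\bibitem[BR]{BR} C.~Bonnaf\'e, R.~Rouquier, \emph{On the irreducibility of Deligne--Lusztig varieties}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006).
\bibitem[CJL]{CJL} S.~Casalaina-Martin, D.~Jensen, R.~Laza, \emph{The geometry of the ball quotient model of the moduli space of genus four curves}, Contemp. Math. \textbf{564} (2012).
\bibitem[Ciu]{Ciu} T.~Ciurca, \emph{Prym varieties and cubic threefolds over $\ZZ$}, arXiv:2409.15580.
\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995).
\bibitem[Kon00]{Kon00} S.~Kond\=o, \emph{A complex hyperbolic structure for the moduli space of curves of genus three}, J. Reine Angew. Math. \textbf{525} (2000).
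\bibitem[Kon02]{Kon02} S.~Kond\=o, \emph{The moduli space of curves of genus $4$ and Deligne--Mostow's complex reflection groups}, Adv. Stud. Pure Math. \textbf{36} (2002).
\bibitem[Kr\"a]{Kra} N.~Kr\"amer, \emph{Local models for ramified unitary groups}, Abh. Math. Sem. Univ. Hamburg \textbf{73} (2003).
\bibitem[KR]{KR} S.~Kudla, M.~Rapoport, \emph{On occult period maps}, Pacific J. Math. \textbf{260} (2012).
\bibitem[Lan]{Lan} K.-W.~Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton Univ. Press, 2013.
\bibitem[Lau]{Lau} E.~Lau, \emph{Displays and formal $p$-divisible groups}, Invent. Math. \textbf{171} (2008).
\bibitem[LS]{LS} E.~Looijenga, R.~Swierstra, \emph{The period map for cubic threefolds}, Compos. Math. \textbf{143} (2007).
\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque \textbf{129} (1985).
\bibitem[RTW]{RTW} M.~Rapoport, U.~Terstiege, S.~Wilson, \emph{The supersingular locus of the Shimura variety for $\mathrm{GU}(1,n-1)$ over a ramified prime}, Math. Z. \textbf{276} (2014).
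\bibitem[RZ]{RZ} M.~Rapoport, Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141} (1996).
\bibitem[Ses]{Ses} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977).
\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224} (1971).
\bibitem[SGA7]{SGA7} P.~Deligne, N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. \textbf{340} (1973).
\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[VZ]{VZ} A.~Vasiu, Th.~Zink, \emph{Purity results for $p$-divisible groups and abelian schemes over regular bases of mixed characteristic}, Doc. Math. \textbf{15} (2010).
\bibitem[Zhe]{Zhe} Z.~Zheng, \emph{Orbifold aspects of certain occult period maps}, arXiv preprint, November 2017.
\bibitem[Zin]{Zin} Th.~Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque \textbf{278} (2002).
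\end{thebibliography}

\end{document}
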